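# COMPLETENESS OF THE $m$-REDUCTION FOR THE QUANTUM HALL FLUID ON A TORUS

Claude

*Autonomous unpublished manuscript*

RUNNING TITLE: COMPLETENESS OF THE $m$-REDUCTION

**ABSTRACT**

We determine which quantum Hall states at the fillings $\nu=\frac{m}{pm+2}$ are produced by each sector of the $m$-reduction on the torus. The result holds for every $m$, $p$ and modular parameter, and for any number of quasi-holes. A single fully twisted sector is proved to generate all the Read-Rezayi quasi-hole states, a property so far observed only numerically in small bosonic systems. For arbitrary boundary conditions between the $m$ layers we find a sharp alternative: in the presence of quasi-holes a sector is either complete or empty, according to a parity rule. The twisted sectors are indispensable exactly when the reduced flux is odd and there are fewer than $m$ quasi-holes. The ground states given by each sector are also found, and the thin-torus counting rule is shown to be exact on every torus.

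Keywords: Quantum Hall Effect, Twisted boundary conditions, Read-Rezayi states

## 1 Introduction

The $m$-reduction procedure of Cristofano, Maiella, Marotta, Naddeo and Niccoli, reviewed in [1], describes a Hall fluid with $m$ components by a single field on an $m$-fold covering [2]. It leads to an orbifold theory with $c=m$, the Twisted Model (TM). At $\nu=\frac{m}{pm+2}$ the twist invariant electron gives the paired and parafermionic wave functions of [4]. The torus characters were built in [3], where the $m=2$ partition function was factorized into a Moore-Read and an Ising part. In [1] the twisted sector is required by consistency, while its role in the global properties of the fluid is left open.

For wave functions the question is a precise one. Each sector of the TM gives a space of Abelian states, and the sum over the layers maps it into the space of Read-Rezayi (RR) states. What is the image?

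On the plane the sum over independent layers was introduced by Cappelli, Georgiev and Todorov [5]. The closest work on the torus is by Repellin, Neupert, Bernevig and Regnault [6], who considered bosons ($p=0$). They noticed that independent layers miss some states at odd flux, and showed that the Laughlin states of an $m$ times longer torus also reduce to RR states. For $m=2,3,4$ and small particle numbers they found numerically that all the quasi-hole states arise in this way. We are not aware of a proof.

Here we prove that statement for all sizes, all $m$ and every torus. We also extend it in two directions: to all $p$, including the fermionic series, and to all boundary conditions between the layers, for which we obtain the exact image.

The paper is organized as follows.

In sec. 2 the sectors are defined and the results are stated.

In sec. 3 we show that all bosonic RR states are built out of Laughlin states and of one paired state.

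In sec. 4 the image of each sector is computed by means of vector bundles on the torus.

In sec. 5 some consequences are discussed.

In App. A the case of general $p$ is reduced to $p=0$, and in App. B the degeneracy is derived.

## 2 The $m$-reduction on the torus

Let $X=\mathbb C/\Lambda$, with $\Lambda=\mathbb Z+\tau\mathbb Z$. The lowest Landau level is the space $H^0(L)$ of holomorphic sections of a line bundle $L$ of degree $N_\phi$. For $N\ge1$ particles put $J=\prod_{i<j}\theta_1(z_i-z_j)$.

The space $\mathcal Z_{m,p}(N;L)$ of RR states [4] consists of the holomorphic sections $\Psi$ of $L^{\boxtimes N}$, of exchange parity $(-1)^p$, such that $\Psi/J^p$ is holomorphic and vanishes whenever $m+1$ points coincide. The reduced flux $n$ and the number of quasi-holes $d$ are

$$n=N_\phi-pN,\qquad d=mn-2N .\tag{1}$$

Thus $d=0$ corresponds to $N/N_\phi=\frac m{pm+2}$. We assume $n\ge3$. For $d\ge 0$ this discards only systems with $N\le m$, where the clustering condition is empty.

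A *sector* is specified by two commuting permutations of the $m$ layers, one for each cycle of $X$. Equivalently it is an unramified covering $\pi:Y\to X$ of degree $m$. Its components $Y_1,\dots,Y_s$ are tori, of degrees $m_1,\dots,m_s$ over $X$, and we denote by $o$ the number of odd $m_i$. The untwisted sector has $s=m$, and we call a sector *fully twisted* if $s=1$. In the sector $(\alpha,\beta)$ of the $\mathbb Z_m$ orbifold, $Y$ consists of $s=\gcd(\alpha,\beta,m)$ copies of one connected covering.

The states of the sector form the space $\mathcal W_{Y,p}(N;L)$. They are the sections $\Phi$ of $(\pi^*L)^{\boxtimes N}$, of parity $(-1)^p$, such that $\Phi/\pi^*J^p$ is holomorphic and vanishes whenever two points of $Y$ coincide. They therefore have zeros of order at least $p+2$ within a sheet and at least $p$ between sheets, as in [3]. The reduction is

$$(R_Y\Phi)(z_1,\dots,z_N)=\sum_{y_i\in\pi^{-1}(z_i)}\Phi(y_1,\dots,y_N).\tag{2}$$

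Among $m+1$ particles over the same point two lie on the same sheet, so $R_Y$ takes values in $\mathcal Z_{m,p}$ [6].

**Theorem 1.** *Let $d\ge0$, and let $\tau$, $m\ge1$, $p\ge0$ and $Y$ be arbitrary.*

*(a) If $n$ is even and $d>0$, or if $n$ is odd and $d\ge o$, then $R_Y$ maps $\mathcal W_{Y,p}$ onto $\mathcal Z_{m,p}$.*

*(b) If $n$ is odd and $d<o$, then $\mathcal W_{Y,p}=0$, although $\mathcal Z_{m,p}\neq0$.*

*(c) If $n$ is even and $d=0$, then $\dim \mathcal Z_{m,p}=\frac12(m+1)(pm+2)$. If $Y$ consists of $s$ copies of one connected covering, $R_Y$ has rank $\frac12(s+1)(pm+2)$. For general $Y$ the rank is $\frac12(pm+2)$ times the dimension of the space in eq. (13).*

For odd $n$ one has $d\equiv m\equiv o \pmod 2$. So a fully twisted sector is complete in every case except (c), and in case (c) the untwisted sector is complete.

**Theorem 2.** *For every $\tau$,*

$$\dim\mathcal Z_{m,p}(N;L)=\frac{N_\phi}{n}\,C_m(n,N),\tag{3}$$

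*where $C_m(n,N)$ is the number of cyclic sequences $(a_i)_{i\in\mathbb Z_n}$ of non-negative integers with $a_i+a_{i+1}\le m$ and $\sum a_i=N$.*

This counting rule is known from the generalized Pauli principle and the thin-torus limit [7]. What we add is a proof at finite $\tau$.

Two preliminary facts are derived in App. A. For a line bundle $A$ of degree $N$, let $\chi_A$ be the Slater determinant of a basis of $H^0(A)$.

**Lemma 1.** *(i) The dimensions of $\mathcal Z_{m,p}$ and $\mathcal W_{Y,p}$ and the rank of $R_Y$ are $N_\phi/n$ times their values for $p=0$ and a line bundle of degree $n$.*

*(ii) Let $\deg L=n$. The Laughlin space $\mathcal Z_{1,0}(N;L)$ is zero for $N>n/2$. For $1\le N\le n/2$ it has dimension $\frac n{n-N}\binom{n-N}N$ and is spanned by the states*

$$\psi=\chi_A\,\chi_B\prod_{i=1}^N t(z_i),\qquad \deg A=\deg B=N,\quad t\in H^0(LA^{-1}B^{-1}).\tag{4}$$

By (i) it is enough to prove the theorems for $p=0$. In secs. 3 and 4 we take $\deg L=n$ and drop the index $p$.

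## 3 The clustered states

Let $x_0,\dots,x_{n-1}$ be a basis of $V=H^0(L)$. A bosonic state is a homogeneous polynomial $F$ of degree $N$ in the $x_i$, with wave function

$$\partial(z_1)\cdots\partial(z_N)F,\qquad \partial(z)=\sum_i x_i(z)\frac{\partial}{\partial x_i}.$$

The product of polynomials is the symmetrized product of wave functions, and

$$F\in\mathcal Z_m\iff \partial(z)^{m+1}F=0\ \text{ for all }z .\tag{5}$$

Equivalently, $F$ vanishes to order at least $N-m$ along the curve $X\subset\mathbb P(V^*)$. Hence $\mathcal Z_k\mathcal Z_l\subset\mathcal Z_{k+l}$, where a product of spaces means the span of the products. The constants are included as states with $N=0$. We write $\mathcal Z_m[d]$ for the part with $d$ quasi-holes.

We shall use the fact that *a non-constant Laughlin state is an irreducible polynomial*. Indeed a non-zero form of degree $k\ge1$ cannot vanish to order $k$ along $X$, for then it would be annihilated by all the $\partial(z)$. At a generic point of $X$ a reducible form of degree $N$ thus vanishes to order at most $N-2$, while a Laughlin state has order at least $N-1$.

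### 3.1 Root configurations

Choose $q\in X$ such that $L(-nq)$ is non-trivial. In a local coordinate at $q$ the basis can then be taken with $x_i(z)=z^i(1+O(z))$. The sections $x_j,\dots,x_{n-1}$ form a basis of the same kind for $L_j=L(-jq)$.

The *root* of $F\ne0$ is the exponent $a=(a_0,\dots,a_{n-1})$ of its largest monomial in the lexicographic order $x_0>x_1>\cdots$. We think of $a_i$ as the number of particles on site $i$. Roots add under multiplication. A space of polynomials has as many roots as its dimension, so two nested spaces with the same roots are equal.

The following recursion is in the spirit of the functional models of Feigin and Stoyanovsky [8]. On the torus it ends with one additional inequality.

**Lemma 2.** *Let $F=x_0^aG+(\text{lower powers of }x_0)$ belong to $\mathcal Z_m(L)$, with $G\neq0$. Then $a\le m$, $G\in\mathcal Z_m(L_1)$ and $\deg_{x_1}G\le m-a$. The root of $F$ lies in the set $\mathcal T_m$ defined by*

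$$a_i+a_{i+1}\le m\quad(0\le i\le n-2),\qquad a_{n-3}+2a_{n-2}+2a_{n-1}\le2m .\tag{6}$$

*Proof.* Write $\partial(z)=x_0(z)\partial_0+z\,\partial'(z)$. Here $\partial'(z)$ is the corresponding operator for $L_1$, and $\partial'(0)=\partial_1$. Consider the identity $\partial(z)^{m+1}F=0$.

At $z=0$ it gives $a\le m$. Its coefficient of $x_0^a$ gives $\partial'(z)^{m+1}G=0$. The lowest power of $z$ which can occur in it is $z^{m+1-a}$, with coefficient $\binom{m+1}{a}a!\,\partial_1^{m+1-a}G$. This proves the first statement, and iteration gives the first inequalities in (6).

After $n-3$ steps we reach an element $G'$ of $\mathcal Z_m(L_{n-3})$, whose root is the *tail* $(\alpha,\beta,\gamma)=(a_{n-3},a_{n-2},a_{n-1})$. Now $L_{n-3}$ embeds $X$ as a smooth plane cubic $f=0$, and $f\in\mathcal Z_2(L_{n-3})$. By the inequalities just proved, $f$ contains neither $x_{n-3}^3$ nor $x_{n-3}^2x_{n-2}$. It must then contain $x_{n-3}^2x_{n-1}$, because it is smooth at $q=[1:0:0]$. So $f$ has root $(2,0,1)$.

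If $k=\alpha+\beta+\gamma-m$ is positive, $G'$ vanishes to order $k$ along the cubic and is divisible by $f^k$. Hence $\alpha\ge2k$, which is the last inequality in (6). For $k\le0$ that inequality is automatic. ∎

### 3.2 The Laughlin and the paired states

The set $\mathcal T_1$ consists of the binary words with no adjacent 1's which do not end in $101$. The excluded words $w\,0101$ correspond bijectively to the words $10\,w\,01$, which are those that fail to be admissible on a circle. (For $n=3$ both are the word $101$.) So $\mathcal T_1$ has $C_1(n,N)=\frac n{n-N}\binom{n-N}N$ elements with $N$ particles. By Lemma 1(ii), *every element of $\mathcal T_1$ is the root of a Laughlin state.*

This gives a lifting property. Let $j\le n-3$ and let $u=(u_0,\dots,u_{j-1})$ be a binary word with no adjacent 1's. Let $G\in\mathcal Z_1(L_j)$, and assume that $G$ is independent of $x_j$ if $u_{j-1}=1$. Then there is a state

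$$\tilde G=x^uG+(\text{lower monomials in }x_0,\dots,x_{j-1})\in\mathcal Z_1(L).\tag{7}$$

In fact, in each degree the $G$'s which can be lifted form a subspace of the allowed ones. If $v$ is the root of an allowed $G$, then $(u,v)\in\mathcal T_1$ is the root of a Laughlin state. The coefficient of $x^u$ in that state is allowed by Lemma 2, can be lifted, and has root $v$. The two spaces thus have the same roots and coincide.

We also need a way of splitting a configuration into $m$ layers. Suppose $a_i+a_{i+1}\le m$, and that the particles of site $i+1$ lie in distinct layers. Those of site $i$ can then be put in distinct layers which are empty at site $i+1$. We call the iteration of this step *filling from the right*.

For odd $n$ let $\omega=(2,0,2,0,\dots,2,0,1)$. It is the only element of $\mathcal T_2$ with $n$ or more particles. Indeed the first $n-3$ sites hold at most $n-3$ particles, so the tail must be $(2,0,1)$, and the other entries are then forced.

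**Lemma 3.** *Every $a\in\mathcal T_2$ with tail $(2,0,1)$, other than $\omega$, is the root of an element of $\mathcal Z_1\mathcal Z_1$. For odd $n$ the space $\mathcal Z_2[0]$ is spanned by one state $\Omega$, with root $\omega$.*

*Proof.* Take the longest final segment of $a$ of the form $(2,0,\dots,2,0,1)$, and let $2r+1$ be its length. Since $a\ne\omega$, it is preceded by a zero at the site $j=n-2r-2$. By maximality $a_{j-1}\le1$ if $j\geq1$.

The bundle $L_j$ has degree $2r+2$. Its two Laughlin ground states $Q_1,Q_2$ can be chosen with roots $(10)^r10$ and $(10)^r01$. So $Q_i=x_jG_i+H_i$, where $G_i$ and $H_i$ are independent of $x_j$ and $0\ne G_i\in\mathcal Z_1(L_{j+1})\subset\mathcal Z_1(L_j)$. Consider

$$K=G_2Q_1-G_1Q_2=G_2H_1-G_1H_2 .\tag{8}$$

It is non-zero, because $Q_1$ is irreducible and divides neither $G_1$ nor $Q_2$. It lies in $\mathcal Z_2(L_j)$ and is independent of $x_j$, so it lies in $\mathcal Z_2(L_{j+1})$. It has $2r+1$ particles on $2r+1$ sites, and its root is therefore $(2,0,\dots,2,0,1)$.

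Filling from the right, write $(a_0,\dots,a_{j-1})=u+u'$, where $u,u'$ are binary words with no adjacent 1's and $u'_{j-1}=0$. By (7), lift the $G_i$ with the word $u$ and the $Q_i$ with the word $u'$. Then

$$\tilde G_2\tilde Q_1-\tilde G_1\tilde Q_2=x^{u+u'}K+(\text{lower monomials in }x_0,\dots,x_{j-1})$$

has root $a$.

For odd $n$, eq. (8) applied to $L(q)$ in place of $L_j$ gives a non-zero $\Omega\in\mathcal Z_2(n;L)$. It is unique up to a factor, since $\omega$ is the only possible root. ∎

The state $\Omega$ is the Moore-Read ground state with an odd number of particles.

### 3.3 The generic $m$ case

**Proposition 4.** *The roots of $\mathcal Z_m$ are exactly the elements of $\mathcal T_m$. One has $\mathcal Z_m[d]=0$ for $d<0$, and for $d\ge0$*

$$\mathcal Z_m[d]=\begin{cases}(\mathcal Z_1^{\,m})[d] & n\text{ even, or } d\ge m,\\[2pt] \Omega^{(m-d)/2}\,\mathcal Z_1[1]^{\,d} & n\text{ odd and } d<m .\end{cases}\tag{9}$$

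*Proof.* Let $a\in\mathcal T_m$ have tail $(\alpha,\beta,\gamma)$, and put $k=\max(0,\alpha+\beta+\gamma-m)$. From (6) we get $2k\le\alpha\le m$ and $k\le\gamma$.

Group $2k$ of the $m$ layers into $k$ *pairs*. Give each pair the tail $(2,0,1)$, with both its layers occupied at site $n-3$. The remaining tail particles are at most $m-2k$ in number, and exactly $m-2k$ if $k>0$. Give them to distinct *single* layers, and fill from the right.

This writes $a$ as a sum of pieces: $k$ elements of $\mathcal T_2$ with tail $(2,0,1)$, and $m-2k$ elements of $\mathcal T_1$. By sec. 3.2, $a$ is the root of a product of $h$ factors $\Omega$ and an element of $\mathcal Z_1^{\,m-2h}$, where $h$ is the number of pieces equal to $\omega$. Together with Lemma 2 this proves the statement on the roots, the case $d<0$ and the case of even $n$.

Now let $n=2r+1$. Each piece has its own quasi-hole number $\delta$, and these add up to $d$. For a single layer $\delta$ is odd and positive. For a pair $\delta$ is even and non-negative, and it vanishes only for $\omega$. Choose the decomposition so that $h$ is minimal. We claim that, if $h>0$, every single layer has $\delta=1$ and every pair other than $\omega$ has $\delta=2$.

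Divide the sites before the tail into the $r-1$ blocks $\{2i,2i+1\}$. A layer has at most one particle in each block. Since $k\geq h>0$, each single layer has exactly one particle in the tail. It follows that a single layer with $\delta\ge3$ has an empty block, and so has one of the layers of a pair with $\delta\ge4$.

Take the first empty block $\{2i,2i+1\}$ of such a layer. Exchange its contents on the sites $0,\dots,2i+1$ with those of one layer of an $\omega$. Site $2i+1$ is empty in both layers, so no adjacent particles are created, and the tails are unchanged. Exactly one particle leaves the $\omega$. That piece now has $\delta=2$, and the other still has $\delta>0$. This lowers $h$, a contradiction which proves the claim.

Thus $h>0$ implies $d=m-2h$, while $h=0$ implies $d\ge m$. In either case $a$ is the root of an element of the right-hand side of (9). That space is contained in $\mathcal Z_m[d]$, so the two are equal. ∎

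## 4 The sectors of the TM

For $p=0$ the space $\mathcal W_Y$ is a sum of tensor products of Laughlin spaces of the tori $Y_i$, with fluxes $m_in$. The map $R_Y$ is the ring homomorphism induced by the sum over the sheets, $\mathrm{tr}:H^0(\pi^*L)\to V$. Its image $\mathcal I_Y$ is therefore

$$\mathcal I_Y[d]=\sum_{d_1+\dots+d_s=d}\mathcal I_{Y_1}[d_1]\cdots\mathcal I_{Y_s}[d_s].\tag{10}$$

By Lemma 1(ii), a non-zero state of $\mathcal W_Y$ requires $d_i\ge0$ for all $i$, and $d_i\equiv m_in\pmod2$. For odd $n$ this forces $d\ge o$. Since $\mathcal Z_m[d]\neq0$ by (9), Theorem 1(b) follows.

### 4.1 Wave functions from vector bundles

We use the following facts on vector bundles over $X$ [9].

* For coprime rank and degree, semistable bundles exist and are stable. Any two of them differ by a twist with a line bundle of degree zero.
* A semistable bundle has $H^1=0$ if its slope (degree over rank) is positive. It is generated by its sections if the slope exceeds one.
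* A bundle of rank $m$ generated by its sections has a trivial subbundle of rank $m-1$.

For a bundle $E$ of rank $m$ put $E'=E^*\otimes L$. The pairing $H^0(E)\times H^0(E')\to V$ is a matrix $M_E$ of linear forms in the $x_i$. Let $\mathcal D_N(E)$ be the span of its $N\times N$ minors. Determinants of this kind are familiar from level-rank duality [10] and from the equations of the secant varieties of $X$ [11].

At a point of $X$ the matrix has rank at most $m$, so $\mathcal D_N(E)\subset\mathcal Z_m$. For a direct sum the matrix is block diagonal, so

$$\mathcal D_{N_1}(E_1)\,\mathcal D_{N_2}(E_2)\subset\mathcal D_{N_1+N_2}(E_1\oplus E_2).\tag{11}$$

We call $E$ *regular* if $H^1(E)=H^1(E')=0$. In a family of regular bundles the sections, and hence the minors, vary continuously.

If $A$ is a line bundle on $Y$ and $E=\pi_*A$, then $E'=\pi_*(A^{-1}\pi^*L)$ and the pairing is $\mathrm{tr}(uv)$. The polynomial $\det(u_iv_j)$ has wave function $\det u_i(y_j)\,\det v_i(y_j)$, which is a Laughlin state on $Y$. Consequently $\mathcal D_N(\pi_*A)\subset\mathcal I_Y$.

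**Lemma 5.** *Let $Y$ be connected, and let $E_0$ be regular of rank $m$ and degree $e$, with $\gcd(m,e)=1$. Then*

$$\mathcal D_N(E_0)\subset\sum_{\deg A=e}\mathcal D_N(\pi_*A)\subset\mathcal I_Y .\tag{12}$$

*Proof.* The pull-back of $\pi_*A$ is a direct sum of translates of $A$. So $\pi_*A$ is semistable, of degree $e$, and hence stable. Twisting $A$ by line bundles pulled back from $X$, we obtain every stable bundle of rank $m$ and degree $e$ (this description is due to Oda [12]).

Take one of them, $S$, with $\det S=\det E_0$. After a large twist, both $E_0$ and $S$ are extensions of the same line bundle by $\mathcal O^{m-1}$. The line joining the two extension classes gives a family $E_\lambda$. Stability and regularity are open conditions, so $E_\lambda$ is stable and regular for small $\lambda\neq0$. Each minor of $M_{E_0}$ is then a limit of elements of the middle space in (12), which is finite dimensional and hence closed. ∎

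The factors in (9) are themselves minors. Consider first a state $\psi$ of the form (4) with $\delta$ quasi-holes. If $D$ is any part of the divisor of $t$, then $\psi$ is a minor of $M_{A(D)}$. The state $\psi=1$, with no particles, is an empty minor for any line bundle. In all cases $\psi$ is a minor for a regular line bundle whose degree can be chosen freely among the integers $e$ with

$$|2e-n|\le\min(\delta,n-2).$$

Next let $n$ be odd, and let $F$ be stable of rank two and degree $n$. Then $F$ is regular, and we claim that *$\det M_F$ is a non-zero multiple of $\Omega$ whenever $\det F\not\cong L$.* It belongs to $\mathcal Z_2[0]$, so it suffices to find one point where it does not vanish.

The stable rank two bundle $S$ with determinant $L$ has slope $n/2>1$. It is thus an extension $0\to\mathcal O\to S\to L\to0$, with a class $\xi\in H^1(L^{-1})=V^*$. After tensoring with $F^*$, the coboundary $H^0(F')\to H^1(F^*)=H^0(F)^*$ is the matrix $M_F(\xi)$. Its kernel is a quotient of $\mathrm{Hom}(F,S)$, which is zero because $F$ and $S$ are non-isomorphic stable bundles of equal slope. This proves the claim.

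### 4.2 The fully twisted sector

**Proposition 6.** *Let $Y$ be connected and $d\ge0$. If $n$ is odd or $d>0$, then $\mathcal I_Y[d]=\mathcal Z_m[d]$.*

*Proof.* By (9), $\mathcal Z_m[d]$ is spanned by products $\Omega^h\psi_1\cdots\psi_{m-2h}$, with $h=0$ for even $n$. Here $\psi_i$ is of the form (4), or equal to 1, and has $\delta_i$ quasi-holes. By (11) such a product lies in $\mathcal D_N(E_0)$, where $E_0$ is the sum of $h$ copies of $F$ and of $m-2h$ line bundles. This bundle is regular, and its degree can be any integer $e$ with

$$|2e-mn|\le w,\qquad w=\sum_i\min(\delta_i,n-2).$$

Note that $w\equiv mn\pmod2$, and that $w>0$ if $d>0$. By Lemma 5 it is enough to choose $e$ coprime to $m$.

* For $n$ even we have $w\ge2$. Take $e=mn/2-1$.
* For $n$ and $m$ odd we have $w\ge1$. Take $e=(mn-1)/2$.
* For $n$ odd and $m=2$, take $e=n$.
* For $n$ odd, $m$ even and $w\ge4$, take the odd one among $mn/2-1$ and $mn/2-2$. Then $\gcd(m,e)$ is odd and divides 4.

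There remains the case of $n$ odd, $m>2$ even and $w\le2$. Every $\psi_i$ contributes at least 1 to $w$, so the product has the form $\Omega^{m/2-1}G$ with $G\in\mathcal Z_2(N')$.

The group of the covering is Abelian of even order. So $\pi$ factors as $Y\xrightarrow{\sigma}Y'\xrightarrow{\rho}X$ with $\deg\rho=2$. For a line bundle $A$ of degree $n$ on $Y'$,

$$\pi_*\sigma^*A=\bigoplus_\eta\rho_*(A\eta),$$

where $\eta$ runs over the $m/2$ flat line bundles given by the characters of the covering $\sigma$. Each summand is stable of rank two and degree $n$. Its determinant is the norm of $A\eta$ times a fixed line bundle, so it equals $L$ only for finitely many $A$.

For all the other $A$, eq. (11) gives $\Omega^{m/2-1}\mathcal D_{N'}(\rho_*A)\subset\mathcal I_Y$. By continuity this holds for every $A$. Finally the spaces $\mathcal D_{N'}(\rho_*A)$ span $\mathcal Z_2(N')$, by (12) and the case $m=2$ above. ∎

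Now let $n$ be even and $d=0$, and let $Q_1,Q_2$ be the Laughlin ground states on $X$, chosen with distinct roots. By (9), $\mathcal Z_m[0]$ is the space of binary forms of degree $m$ in $Q_1,Q_2$. The monomials $Q_1^iQ_2^{m-i}$ have distinct roots, so its dimension is $m+1$.

**Lemma 7.** *For $n$ even and $Y$ connected, $\mathcal I_Y[0]$ is spanned by two coprime binary forms of degree $m$.*

*Proof.* The dimension is at most $\dim\mathcal W_Y[0]=2$. For $A$ of degree $n/2$ on $X$, the state $Q_A=\det M_A=\chi_A\chi_{LA^{-1}}$ is a non-zero linear form in $Q_1,Q_2$. Its centre of mass zeros (see eq. (14)) show that $Q_A\propto Q_B$ only if $B\cong A$ or $B\cong LA^{-1}$.

We have $\pi_*\pi^*A=\bigoplus_\eta A\eta$, with $\eta$ running over the $m$ characters of the covering. Hence $\prod_\eta Q_{A\eta}\in\mathcal I_Y[0]$. For two generic choices of $A$ these products have no common factor. ∎

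### 4.3 General boundary conditions

We can now complete the proof of Theorem 1.

*Odd $n$ and $d\ge o$.* In the products $\Omega^h\psi_1\cdots\psi_{m-2h}$ which span (9) we have

$$h=\max\Big(0,\frac{m-d}2\Big)\le\frac{m-o}2=\sum_i\Big\lfloor \frac{m_i}2\Big\rfloor .$$

So the factors can be divided among the components, with $Y_i$ receiving $h_i\le m_i/2$ factors $\Omega$ and $m_i-2h_i$ Laughlin factors. The $i$-th group lies in $\mathcal Z_{m_i}$, which equals $\mathcal I_{Y_i}$ by Proposition 6. By (10) the product lies in $\mathcal I_Y$.

*Even $n$ and $d>0$.* We use induction on $s$, the case $s=1$ being Proposition 6. Write $Y=Y'\sqcup Y_s$, where $Y_s$ has the smallest degree $r$. Then $Y'$ has degree $k=m-r\ge r$. Consider a product $\psi_1\cdots\psi_m$.

If two of its factors contain quasi-holes, put one of them in a group of $k$ factors and the other in the complementary group of $r$ factors. The two groups lie in $\mathcal I_{Y'}$ and $\mathcal I_{Y_s}$.

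Otherwise the product is $\psi_1g$, with $\psi_1\in\mathcal Z_1[d]$ and $g$ a binary form of degree $k+r-1\ge2r-1$. Let $f_1,f_2$ be the coprime forms spanning $\mathcal I_{Y_s}[0]$. Their Sylvester matrix is invertible, so they generate all forms of degree at least $2r-1$. Thus $g=g_1f_1+g_2f_2$ with $\deg g_i=k-1$. Since $\psi_1g_i\in\mathcal Z_k[d]=\mathcal I_{Y'}[d]$, the product lies in $\mathcal I_Y$. This proves (a).

*Even $n$ and $d=0$.* All the $d_i$ in (10) vanish, and

$$\mathcal I_Y[0]=\mathcal I_{Y_1}[0]\cdots\mathcal I_{Y_s}[0]\tag{13}$$

is a product of the two-dimensional spaces of Lemma 7. If the components are copies of one covering, it has the basis $f_1^if_2^{s-i}$ with $0\le i\le s$. For general $p$ the factor of Lemma 1(i) is $N_\phi/n=(pm+2)/2$. This proves (c).

## 5 Conclusions

We have found the image of the $m$-reduction in every sector of the torus at $\nu=\frac m{pm+2}$. This gives a definite role to the twisted sector of [1]. For odd $n$ and $d<m$ the untwisted sector contains no state at all, while any fully twisted sector yields every RR state. For even $n$ and $d=0$ the roles are exchanged: the untwisted sector is complete, and a fully twisted one gives only $pm+2$ of the ground states. In all the remaining cases both are complete. None of these statements has exceptional values of $\tau$.

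The more general form of the observation in [6] also follows. It states that the bosonic $\mathbb Z_k$ states of a connected $g$-fold covering $Y'$ reduce onto all the $\mathbb Z_{gk}$ quasi-hole states of $X$. To see this, choose a connected $k$-fold covering $Y$ of $Y'$. The surjection $R_Y$ of Theorem 1(a) factors through the $\mathbb Z_k$ states of $Y'$.

In algebraic terms, eq. (9) says that the symbolic powers of the ideal of an elliptic normal curve are generated by products of the forms $\psi$ and $\Omega$. The corresponding result for the rational normal curve, which describes the sphere, is due to Conca [13]. There no analogue of $\Omega$ is needed.

Our results concern wave functions. They do not address the dynamics of the flow from the TM to the RR theory, the Jain series, or surfaces of higher genus.

## Appendix A: Flux attachment

Here we prove Lemma 1. We allow $m=\infty$ in $\mathcal Z_{m,p}$, meaning that no clustering condition is imposed. Let $p\ge1$ and $N_\phi>N$.

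Let $\kappa$ be the centre of mass map, $\kappa=\sum z_i$ on $X^N$ and $\kappa=\sum\pi(y_i)$ on $Y^N$. Define sheaves $\mathcal G$ and $\mathcal G_Y$ on $X$ as follows. Their sections over an open set $U$ are the wave functions on $\kappa^{-1}(U)$ which obey the conditions defining $\mathcal Z_{m,p}$ and $\mathcal W_{Y,p}$ respectively. Eq. (2) gives a homomorphism $R:\mathcal G_Y\to\mathcal G$.

We first separate the centre of mass, following Haldane [14]. Let $P=\kappa^{-1}(0)\subset X^N$. For $\zeta\in P$, the tensor product of the translates of $L$ by the $\zeta_i$ is $L^N$. By the see-saw principle, the pull-back of $L^{\boxtimes N}$ under $(u,\zeta)\mapsto(\zeta_i+u)$ is then $L^N\boxtimes(L^{\boxtimes N}|_P)$.

The torus $\tilde X=\mathbb C/m!\Lambda$ acts on both $X$ and $Y$ (for $m=\infty$ take $\tilde X=X$). Let $\varphi:\tilde X\to X$ be the map $u\mapsto Nu$. Its base change of $\kappa$ is the projection $\tilde X\times\kappa^{-1}(0)\to\tilde X$. The exchange symmetry, the vanishing conditions and the sum over the sheets involve only the second factor. Hence

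$$\varphi^*\mathcal G=\tilde L^N\otimes U_X,\qquad\varphi^*\mathcal G_Y=\tilde L^N\otimes U_Y,\qquad \varphi^*R=1\otimes R_0 ,$$

where $\tilde L$ is the pull-back of $L$ to $\tilde X$ and $R_0:U_Y\to U_X$ is a linear map of finite dimensional spaces. It follows that $\mathcal G$, $\mathcal G_Y$, $\ker R$ and $\mathrm{im}\,R$ are zero or semistable of slope $N_\phi/N>1$.

For each of these bundles, and for its twist by $\mathcal O(-x)$ with $x\in X$, one has $H^1=0$. The number of sections is therefore the rank times $N_\phi/N$ before the twist, and the rank times $(N_\phi-N)/N$ after it. Since $H^1$ of the kernel vanishes, the rank of $R$ on sections is the number of sections of its image.

The Slater determinant has the classical form

$$\chi_A\propto J\;\theta_1(\kappa-x_A),\tag{14}$$

and $A\mapsto x_A$ is a bijection from the line bundles of degree $N$ onto $X$. Multiplication by $\chi_A$ identifies the sheaves for $(p-1,LA^{-1})$ with those for $(p,L)$ twisted by $\mathcal O(-x_A)$, and it commutes with $R$. So the passage from $(p-1,LA^{-1})$ to $(p,L)$ multiplies dimensions and ranks by $N_\phi/(N_\phi-N)$. Iterating $p$ times we obtain (i).

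Next we show that

$$\mathcal Z_{m,p}(L)=\sum_{\deg A=N}\chi_A\,\mathcal Z_{m,p-1}(LA^{-1}),\tag{15}$$

a statement of the type studied in [15]. Let $\xi$ be a linear form on $H^0(\mathcal G)$ which vanishes on $H^0(\mathcal G(-x))$ for every $x$. Since $\mathcal G$ is generated by its sections, $\xi$ descends to a homomorphism $\mathcal G\to\mathcal O$. This is zero because $\mathcal G$ is semistable of positive slope. So $\xi=0$, and (15) follows.

For (ii) let $\deg L=n$. We have $\mathcal Z_{1,0}=\mathcal Z_{\infty,2}$, $\mathcal Z_{\infty,1}(L)=\bigwedge^NH^0(L)$ and $\mathcal Z_{\infty,0}(L)=\mathrm{Sym}^NH^0(L)$. As a function of $z_1$ a Laughlin state has at least $2(N-1)$ zeros, so a non-zero one has $N\le n/2+1<n$. One step of the argument above then gives the dimension $\frac n{n-N}\binom{n-N}N$, which vanishes for $N>n/2$. (Laughlin spaces are treated in any genus in [16].)

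If $n>2N$, two applications of (15) give the states (4), because the products $\prod_i t(z_i)$ span the symmetric power. If $n=2N$ one application is enough, since $\bigwedge^NH^0(LA^{-1})$ is spanned by $\chi_{LA^{-1}}$.

## Appendix B: The degeneracy

Here we prove Theorem 2. By Lemma 1(i) we may take $p=0$. By Proposition 4 the dimension of $\mathcal Z_m(N;L)$ is the number of elements of $\mathcal T_m$ with $N$ particles, so it is independent of $\tau$ and $L$. We may therefore evaluate it in the thin-torus limit of [7].

In the basis of theta functions,

$$\partial(z)=\sum_{k\in\mathbb Z}e^{i\pi\tau k^2/n+2\pi ikz}\,\partial_{k\bmod n}.$$

Consider the Fourier mode of $\partial(z)^{m+1}$ with index $(m+1)j+b$, where $0\le b\le m$. The sum of the squares of the $m+1$ indices $k$ is minimal exactly when $b$ of them equal $j+1$ and the others equal $j$. After rescaling, this mode therefore tends to $\partial_j^{m+1-b}\partial_{j+1}^{\,b}$ as $\mathrm{Im}\,\tau\to\infty$.

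Choose a sequence $\tau\to i\infty$ along which all the spaces $\mathcal Z_k(N')$, with $k\le m$ and $N'\le N$, converge in their Grassmannians. The limits $\mathcal Z^\infty_k$ have the same dimensions and satisfy $\mathcal Z_k^\infty\mathcal Z_l^\infty\subset\mathcal Z_{k+l}^\infty$. Moreover $\mathcal Z_k^\infty$ lies in the span of the monomials $x^a$ with $a_i+a_{i+1}\le k$ for all $i\in\mathbb Z_n$.

By comparing dimensions, $\mathcal Z_1^\infty$ contains all such monomials with $k=1$. For odd $n$, in the same way, $\mathcal Z_2^\infty(n)$ is spanned by $x_0x_1\cdots x_{n-1}$.

Now let $a$ be any sequence counted by $C_m(n,N)$. Put $h=0$ for even $n$ and $h=\min_ia_i$ for odd $n$. The sequence $a_i'=a_i-h$ satisfies $a'_i+a'_{i+1}\le m-2h$. Either $n$ is even or $a'$ has an empty site, so the occupied sites can be divided into two classes, with neighbours in different classes.

Take $m-2h$ layers. At a site of the first class fill the first $a_i'$ layers, and at a site of the second class fill the last $a'_i$. No layer has two adjacent particles. Hence

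$$x^a\in(x_0\cdots x_{n-1})^h\,(\mathcal Z_1^\infty)^{m-2h}\subset\mathcal Z_m^\infty .$$

So $\dim\mathcal Z_m(N;L)=C_m(n,N)$, and eq. (3) follows.
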